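# A Null Ideal for the Higher Cichoń Diagram

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every weakly compact cardinal $\kappa$ we construct an ideal $\mathcal N_\kappa$ on $2^\kappa$ such that:

1. $\mathcal N_\kappa$ is $\kappa^+$-complete, contains a comeager set, and is invariant under translations and under all permutations of the coordinates;
2. forcing with the Borel sets modulo $\mathcal N_\kappa$ is $\kappa^+$-cc, $\kappa^\kappa$-bounding, and equivalent to a ${<}\kappa$-closed forcing;
3. the additivity and cofinality of $\mathcal N_\kappa$ are the slalom numbers.

It follows that the whole classical Cichoń diagram holds at $\kappa$ in ZFC, including the Bartoszyński–Raisonnier–Stern inequalities. The ideal comes from a graded substitute for outer measure, which satisfies inner regularity and a density theorem. The construction works on $2^X$ for every $X$ of size at least $\kappa$, and we compute the diagram in the extensions by the resulting higher measure algebras.

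## 0 Introduction

The deepest arrow in Cichoń's diagram is the inequality $\operatorname{add}(\text{null})\le\operatorname{add}(\text{meager})$ of Bartoszyński [Ba] and Raisonnier and Stern [RS]. It follows from Bartoszyński's theorem that covering null sets is the same problem as capturing functions by slaloms.

For an inaccessible cardinal $\kappa$, meager sets and slaloms have natural higher versions. Lebesgue measure does not; see [ABD] for an impossibility theorem. One can still ask for an *ideal* on $2^\kappa$ that takes the place of the null ideal. Its forcing should behave like random forcing, and its characteristics should complete the diagram. We construct such an ideal for weakly compact $\kappa$.

### Higher null ideals

Two approaches have been tried. Brendle, Brooke-Taylor, Friedman and Montoya [BBFM] use slalom numbers as stand-ins for $\operatorname{add}(\text{null})$ and $\operatorname{cof}(\text{null})$. They prove the Bartoszyński–Raisonnier–Stern inequalities for these numbers, but they have no null ideal and no random forcing.

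Shelah [Sh] defines a strategically closed, $\kappa^+$-cc forcing $\mathbb Q_\kappa$, which is $\kappa^\kappa$-bounding when $\kappa$ is weakly compact, together with an ideal $\operatorname{id}(\mathbb Q_\kappa)$. Baumhauer, Goldstern and Shelah [BGS] study its diagram. They obtain the Bartoszyński–Raisonnier–Stern inequalities only under extra hypotheses. They conjecture that the additivity inequality can fail for this ideal, and that the slalom characterization can fail too.

There are also constructions from diamond principles, by Cohen and Shelah [CoS] and by Friedman and Laguzzi [FL]. The hypothesis of the latter implies $2^\kappa=\kappa^+$. Higher versions of the ideal generated by closed null sets are studied in [MSRV].

Our ideal satisfies the demands of both approaches.

**Main Theorem.** *Let $\kappa$ be weakly compact, and let $h:\kappa\to\kappa$ be strictly increasing with infinite cardinals as values. There is a proper $\kappa^+$-complete ideal $\mathcal N_\kappa$ on $2^\kappa$, defined from $h$, with the following properties.*

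1. *It has a Borel base, contains all singletons and a comeager set, and is invariant under translations and permutations of $\kappa$.*
2. *The algebra $\mathrm{Borel}/\mathcal N_\kappa$ is $\kappa^+$-cc and $\kappa^\kappa$-bounding, and a ${<}\kappa$-closed forcing embeds densely into it.*
3. *$\operatorname{add}(\mathcal N_\kappa)=\operatorname{add}(h\text{-slalom})$ and $\operatorname{cof}(\mathcal N_\kappa)=\operatorname{cof}(h\text{-slalom})$.*
4. *All relations of the classical Cichoń diagram hold between $\mathcal N_\kappa$, the meager ideal $\mathcal M_\kappa$, $\mathfrak b_\kappa$ and $\mathfrak d_\kappa$.*

By Lemma 1.2.2, the usual widths $|\alpha|$, $|\alpha|^+$ and $2^{|\alpha|}$ are all covered.

We cover sets by *constraints*, each of which has a *grade* $\alpha<\kappa$. Convergence of a series is replaced by the rule that at most $h(\alpha)$ constraints have grade $\alpha$. There are two kinds of constraints.

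The first kind has a grade that cannot be raised, wherever in $\kappa$ the constraint is placed. This lets null sets encode slaloms, and it has no counterpart in $\mathbb Q_\kappa$. The second kind consists of sets that are meager for the same construction at a smaller inaccessible. That recursion, and the reflection argument deriving bounding from it, are Shelah's ideas [Sh]. We show that the two kinds can be combined, on arbitrary sets of coordinates.

The viewpoint of a density topology is classical [Ox], and the proof of (3) follows the outline of Bartoszyński's argument [BJ].

Two differences from the classical case remain. The ideal depends on $h$, as the higher slalom numbers do. Also, Fubini's theorem fails, as it does for $\operatorname{id}(\mathbb Q_\kappa)$.

### Overview of the paper

- Section 1 fixes notation and quotes facts about the meager ideal.
- Section 2 introduces constraints and proves a gluing lemma, a Baire theorem and a projection lemma.
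- Section 3 defines the ideal and proves (1) and (2), together with regularity and density theorems.
- Section 4 proves (3) and (4), which need only inaccessibility, and three further inequalities.
- Section 5 computes the diagram after forcing with a large measure algebra.
- Section 6 compares $\mathcal N_\kappa$ with $\operatorname{id}(\mathbb Q_\kappa)$. For weakly compact $\kappa$ and moderate widths, this answers a question from [BGS].

## 1 Preliminaries

### 1.1 Notation

Throughout, $\kappa$ is strongly inaccessible. Weak compactness is assumed only where stated. We fix a strictly increasing $h:\kappa\to\kappa$ whose values are infinite cardinals, so $h(\alpha)\ge|\alpha|$. Let
$$W=\{\delta\le\kappa:\delta\text{ is inaccessible and }h[\delta]\subseteq\delta\}.$$

For a partial function $s$ from $X$ to $2$, let $[s]=\{x\in2^X:s\subseteq x\}$. The sets $[s]$ with $|s|<\kappa$ are the *boxes*. The *Borel* sets are generated from the boxes by complements and unions of at most $\kappa$ sets. The ideal $\mathcal M_\kappa$ consists of the unions of $\kappa$ nowhere dense sets in the box topology on $2^\kappa$.

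For $u,v\in2^a$ we write $u=^*v$ if they differ in fewer than $|a|$ places. A *tail set* is a subset of $2^a$ closed under $=^*$. Translations refer to addition modulo $2$. Stronger conditions are smaller.

### 1.2 Slaloms and the Meager Ideal

Let $g\in\kappa^\kappa$. A *$g$-slalom* is a function $\varphi$ on $\kappa$ with $\varphi(\alpha)\subseteq\kappa$ and $|\varphi(\alpha)|\le|g(\alpha)|$. It *captures* $f\in\kappa^\kappa$, written $f\in^*\varphi$, if $f(\alpha)\in\varphi(\alpha)$ for all large $\alpha$.

The least size of a family captured by no single $g$-slalom is $\operatorname{add}(g\text{-slalom})$. The least number of $g$-slaloms needed to capture all functions is $\operatorname{cof}(g\text{-slalom})$. Since $|V_\kappa|=\kappa$, we may let the functions take values in $V_\kappa$.

Two functions *match* if they agree unboundedly often.

**Fact 1.2.1** (see [BBFM, Section 3]).

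(a) $\operatorname{add}(h\text{-slalom})\le\operatorname{add}(\mathcal M_\kappa)$ and $\operatorname{cof}(\mathcal M_\kappa)\le\operatorname{cof}(h\text{-slalom})$.

(b) $\operatorname{add}(\mathcal M_\kappa)=\min\{\mathfrak b_\kappa,\operatorname{cov}(\mathcal M_\kappa)\}$ and $\operatorname{cof}(\mathcal M_\kappa)=\max\{\mathfrak d_\kappa,\operatorname{non}(\mathcal M_\kappa)\}$. Also $\mathfrak b_\kappa\le\operatorname{non}(\mathcal M_\kappa)$ and $\operatorname{cov}(\mathcal M_\kappa)\le\mathfrak d_\kappa$.

(c) (Blass–Hyttinen–Zhang; Landver.) $\operatorname{non}(\mathcal M_\kappa)$ is the least size of an $F\subseteq\kappa^\kappa$ such that every function matches a member of $F$. Dually, $\operatorname{cov}(\mathcal M_\kappa)$ is the least size of an $F$ such that no function matches all members of $F$.

**Lemma 1.2.2.** *Let $g\in\kappa^\kappa$ be nondecreasing, with infinite cardinal values $g(\alpha)\ge|\alpha|$. Then some $h$ as in 1.1 has the same two slalom numbers as $g$.*

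*Proof.* Let $\langle e_i:i<\kappa\rangle$ enumerate the club of infinite cardinals closed under $g$, and put $h(i)=g(e_i)$. This function is strictly increasing.

A $g$-slalom capturing a function that sends $e_i$ to $f(i)$ yields an $h$-slalom capturing $f$. Conversely, suppose an $h$-slalom $\psi$ captures $i\mapsto f{\restriction}e_{i+1}$. For $\alpha\in[e_i,e_{i+1})$, let $\varphi(\alpha)$ be the set of values at $\alpha$ of the functions in $\psi(i)$. This gives a $g$-slalom capturing $f$. ∎

## 2 Tools

### 2.1 Constraints

**Definition 2.1.1.** The following notions are defined by recursion on $\delta\in W$, for all sets $X$ at once.

1. A *constraint on $X$ of grade* $\alpha<\kappa$ is a pair $(a,N)$, where $a\subseteq X$ and $N\subseteq2^a$ is a tail set, such that one of the following holds:
   - (I) $|a|=h(\alpha)^+$, and $N$ is a single $=^*$-class;
   - (II) $|a|\in W\cap\kappa$, $\alpha<|a|$, and $N$ is negligible in the sense of (4).

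   We call $a$ the *support* and $|a|$ the *size* of the constraint. A total or partial function $x$ *avoids* it if $a\subseteq\operatorname{dom}(x)$ and $x{\restriction}a\notin N$.
2. A *$\delta$-system on $X$* is a sequence $c=\langle c_\alpha:\alpha<\delta\rangle$, where $c_\alpha$ is a set of at most $h(\alpha)$ constraints of grade $\alpha$ and size less than $\delta$. Let $U(c)$ be the set of $x\in2^X$ avoiding all constraints in $c$.
3. $\mathcal T_\delta(X)$ is the topology on $2^X$ whose basic sets are $[s]\cap U(c)$, where $|s|<\delta$ and $c$ is a $\delta$-system. A set is *$\mathcal T_\delta$-meager* if it is a union of $\delta$ sets that are nowhere dense in this topology.
4. Let $|a|=\delta$. A set $N\subseteq2^a$ is *negligible* if $N\times2^{a'}$ is meager in $\mathcal T_\delta(a\cup a')$, where $a'$ is disjoint from $a$ and has size $\delta$.

The recursion is legitimate because $\mathcal T_\delta$ uses only constraints of size less than $\delta$. By induction, all four notions are invariant under translations and under bijections of the index set.

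The size of a constraint of grade $\alpha$ is a regular cardinal greater than $h(\alpha)$. We will often use the following consequence of the tail property:

> (∗) Changing $x$ in at most $\mu$ places does not affect whether $x$ avoids a constraint of size greater than $\mu$.

A *system* is a $\kappa$-system. We identify $\delta$-systems with systems whose constraints all have size less than $\delta$. A system is *above $\gamma$* if $c_\alpha=\emptyset$ for $\alpha<\gamma$. We obtain $c_{\ge\gamma}$ from $c$ by emptying these entries. Unions of systems are taken grade by grade.

For an infinite cardinal $\theta$, let $a_\theta(c)$ be the union of the supports of the constraints in $c$ of size at most $\theta$. We say that $\theta$ *occurs* in $c$ if it is the size of a constraint in $c$.

**Lemma 2.1.2.** *Let $c$ be a system.*

(a) *At most $\theta$ constraints in $c$ have size at most $\theta$. Hence $|a_\theta(c)|\le\theta$.*

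(b) *Let $\theta_0<\theta\le\kappa$ be infinite cardinals, with $\theta$ a limit cardinal. There is an increasing continuous sequence of cardinals $\langle\theta_i:i<\operatorname{cf}\theta\rangle$, starting with $\theta_0$ and cofinal in $\theta$, such that $\theta_i$ does not occur in $c$ for limit $i$.*

*Proof.* (a) The grade $\alpha$ of such a constraint satisfies $|\alpha|\le h(\alpha)<\theta$.

(b) If $\theta$ is singular, choose $\theta_1>\operatorname{cf}\theta$. Then $\theta_i$ is singular for limit $i$.

Suppose $\theta$ is regular. For $\alpha<\theta$, let $g(\alpha)$ be the supremum of the sizes below $\theta$ of members of $c_\alpha$. If there is such a member, then $|c_\alpha|\le h(\alpha)<\theta$. So $g(\alpha)<\theta$ in all cases. Choose $\theta_{i+1}>\sup g[\theta_i]$. For limit $i$, a constraint of size $\theta_i$ would lie in some $c_\alpha$ with $\alpha<\theta_i$, giving $\theta_i\le g(\alpha)<\theta_i$. ∎

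### 2.2 Gluing and the Baire Property

The next lemma lets us solve a system one size at a time.

**Lemma 2.2.1** (Gluing). *Let $c$ be a system on $X$ and let $y$ be any partial function from $X$ to $2$. Suppose that for each $\theta$ occurring in $c$ there are $x_\theta\in[y]$ and a cardinal $\theta^-<\theta$ such that $x_\theta$ avoids all constraints in $c$ with size in $(\theta^-,\theta]$. Then $[y]\cap U(c)\ne\emptyset$.*

*Proof.* Write $a_\theta=a_\theta(c)$. Call $t\in2^{a_\theta}$ *$\theta$-good* if it is compatible with $y$ and avoids all constraints of size at most $\theta$. We show by induction on $\theta\le\kappa$ that for $\omega\le\theta_0<\theta$, every $\theta_0$-good $s$ has a $\theta$-good extension.

*Case 1: $\theta$ occurs in $c$.* Let $\mu=\max\{\theta_0,\theta^-\}$, and extend $s$ to a $\mu$-good $t$. The function $t\cup x_\theta{\restriction}(a_\theta\setminus a_\mu)$ differs from $x_\theta$ in at most $\mu$ places. By (∗) it is $\theta$-good.

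*Case 2: $\theta=\mu^+$ does not occur.* Then $\theta$-good means the same as $\mu$-good.

*Case 3: $\theta$ is a limit cardinal that does not occur.* Extend $s$ successively along the sequence from 2.1.2(b). Take unions at limit stages and at the end. These unions are good, because the corresponding cardinals do not occur.

The empty function is $\omega$-good, so there is a $\kappa$-good $t$. Any total extension of $t\cup y$ lies in $[y]\cap U(c)$. ∎

**Definition 2.2.2.** For $\delta\in W$, let $\mathbb P_\delta(X)$ consist of the triples $p=(s,c,\gamma)$ such that $\gamma<\delta$, $s$ is a partial function from $X$ to $2$ with $|s|\le h(\gamma)$, and $c$ is a $\delta$-system on $X$ above $\gamma$. We call $s$ the *stem*, and put $[p]=[s]\cap U(c)$.

Let $q<p$ if:

1. $\gamma^q>\gamma^p$ and $s^q\supseteq s^p$;
2. $s^q$ avoids all members of $c^p_\alpha$ for $\alpha<\gamma^q$;
3. $c^q_\alpha\supseteq c^p_\alpha$ for $\alpha\ge\gamma^q$.

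This relation is transitive, and $q<p$ implies $[q]\subseteq[p]$.

**Lemma 2.2.3.** *Let $\delta\in W$.*

(a) *Suppose $x\in[s]\cap U(c)$, where $|s|<\delta$ and $c$ is a $\delta$-system. For arbitrarily large $\gamma<\delta$ there is $t$ with $s\subseteq t\subseteq x$ and $|t|\le h(\gamma)$ that avoids all members of $\bigcup_{\alpha<\gamma}c_\alpha$.*

(b) *Suppose $x\in[p]\cap[p']\cap O$, with $O\in\mathcal T_\delta(X)$. There is $q<p,p'$ with $x\in[q]\subseteq O$, whose stem includes any prescribed part of $x$ of size less than $\delta$. In particular, the sets $[p]$ form a base.*

(c) *$\mathbb P_\delta(X)$ is ${<}\delta$-closed. If $\langle p_i:i<\delta\rangle$ is strictly decreasing, then $\bigcap_i[p_i]\neq\emptyset$.*

*Proof.* (a) For club many $\gamma$ we have $|s|\le\gamma$, and all members of $\bigcup_{\alpha<\gamma}c_\alpha$ have size less than $\gamma$. Restrict $x$ to the union of their supports and $\operatorname{dom}(s)$.

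(b) Take a basic neighborhood of $x$ inside $O$. Let $s$ and $c$ be the unions of its stem and system with those of $p$ and $p'$, and add the prescribed part of $x$ to $s$. Apply (a) with $\gamma>\gamma^p,\gamma^{p'}$, and let $q=(t,c_{\ge\gamma},\gamma)$.

(c) Let $\langle p_i:i<\rho\rangle$ be strictly decreasing, with $\rho\le\delta$ a limit ordinal. Put $\gamma=\sup_i\gamma^{p_i}$ and $s=\bigcup_i s^{p_i}$. Then $\gamma\ge\rho$, and $s$ avoids all members of $c^{p_i}_\alpha$ for $i<\rho$ and $\alpha<\gamma$.

If $\rho=\delta$, any total extension of $s$ lies in every $[p_i]$. If $\rho<\delta$, put $c_\alpha=\bigcup_i c^{p_i}_\alpha$ for $\alpha\ge\gamma$, and $c_\alpha=\emptyset$ below $\gamma$. Since $|\rho|\le h(\gamma)$, the triple $(s,c,\gamma)$ is a condition. It is a lower bound. ∎

**Theorem 2.2.4.** *Let $\delta\in W$ and let $X$ be any set.*

(a) *$[p]\neq\emptyset$ for every $p\in\mathbb P_\delta(X)$.*

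(b) *No nonempty open set of $\mathcal T_\delta(X)$ is $\mathcal T_\delta$-meager.*

*Proof.* For each $\delta$, (a) implies (b). Indeed, let $O$ be nonempty and open, and let $O_i$ for $i<\delta$ be dense and open. By (a) and 2.2.3 there is a strictly decreasing sequence with $[p_0]\subseteq O$ and $[p_{i+1}]\subseteq O_i$. The sets $[p_i]$ have a common point.

We prove (a) by induction on $\delta$. Let $p=(s,c,\gamma)$. We check the hypothesis of 2.2.1 for $y=s$. Let $\theta$ occur in $c$. Then $|s|\le h(\gamma)<\theta$.

*Case 1: $\theta$ is a successor.* There are at most $\theta$ constraints of size $\theta$, all of kind (I). Say they are the classes of $u_j\in2^{a_j}$. Any family of at most $\theta$ sets of size $\theta$ has a disjoint refinement into sets of size $\theta$. So choose pairwise disjoint $a_j'\subseteq a_j\setminus\operatorname{dom}(s)$ of size $\theta$. Let $x_\theta\supseteq s$ equal $1-u_j$ on $a_j'$, and let $\theta^-$ be the predecessor of $\theta$.

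*Case 2: $\theta\in W\cap\delta$.* Obtain $b$ by adding $\theta$ new points to $a_\theta(c)\cup\operatorname{dom}(s)$. The constraints in $c$ of size less than $\theta$ form a $\theta$-system $d$, and $(s,d,\gamma)\in\mathbb P_\theta(b)$. By induction, $[s]\cap U(d)$ is nonmeager in $\mathcal T_\theta(b)$.

Each of the at most $\theta$ constraints of size $\theta$ excludes a meager subset of $2^b$, by the definition of negligibility. Hence some extension of $s$ avoids all constraints of size at most $\theta$. This gives $x_\theta$. ∎

**Corollary 2.2.5.** *For $p,q\in\mathbb P_\delta(X)$ the following are equivalent:*

1. *$p$ and $q$ are compatible;*
2. *$[p]\cap[q]\ne\emptyset$;*
3. *there are $\beta<\delta$ with $\beta\ge\gamma^p,\gamma^q$, and a function $t\supseteq s^p\cup s^q$ with $|t|\le h(\beta)$, such that $t$ avoids all members of $c^p_\alpha\cup c^q_\alpha$ for $\alpha<\beta$.*

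*Moreover, $\mathbb P_\kappa(X)$ is $\kappa^+$-cc.*

*Proof.* The equivalences follow from 2.2.3 and 2.2.4(a). Suppose $\gamma^p=\gamma^q=\gamma$ and the stems are compatible. Then $(s^p\cup s^q,c^p\cup c^q,\gamma)$ is a condition, so $[p]\cap[q]\neq\emptyset$. The chain condition now follows from the $\Delta$-system lemma. ∎

Note that (2) does not depend on the ambient set $X$.

### 2.3 Projections

**Lemma 2.3.1.** *Let $\delta\in W$, let $X\subseteq Y$ with $|X|\ge\delta$, and let $\pi:2^Y\to2^X$ be the restriction map. For every $\delta$-system $c$ on $Y$ above $\gamma$ there is a $\delta$-system $c'$ on $X$ above $\gamma$ with $U(c')\subseteq\pi[U(c)]$.*

*Proof.* For each $\theta$ occurring in $c$, we put constraints of size $\theta$ into $c'$. They will ensure that every $y\in U(c')$ has an extension $x_\theta$ as in 2.2.1.

*Case 1: $\theta$ is a successor.* Consider a member of $c_\alpha$ of size $\theta$, given by $u\in2^a$. If $|a\setminus X|<\theta$, put the class of $u{\restriction}(a\cap X)$ into $c'_\alpha$. Any extension of a $y\in U(c')$ then avoids the original constraint. The remaining constraints of size $\theta$ have $|a\setminus X|=\theta$. They can be avoided simultaneously on disjoint subsets of $Y\setminus X$, as in 2.2.4.

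*Case 2: $\theta\in W$.* Choose $b\supseteq a_\theta(c)$ of size $\theta$, containing $\theta$ points of $X$ and $\theta$ new points outside $Y$. Let $G$ be the set of $x\in2^b$ which, for some $\theta^-<\theta$, avoid all constraints in $c$ with size in $(\theta^-,\theta]$. By (∗), $G$ is a tail set.

We claim that $G$ is comeager in $\mathcal T_\theta(b)$. Let $d$ consist of the constraints in $c$ of size less than $\theta$. The open set $\bigcup_{\beta<\theta}U(d_{\ge\beta})$ is dense, because $U(d_{\ge\gamma^p})$ meets $[p]$ by 2.2.4(a). For each $\beta<\theta$, the sizes in $\bigcup_{\alpha<\beta}d_\alpha$ are bounded below $\theta$. So a point of this open set lies in $G$ as soon as it avoids the constraints of size $\theta$. These exclude only a meager set, which proves the claim.

Let $N$ be the set of elements of $2^{b\cap X}$ with no extension in $G$. It is a tail set. It is negligible, because $N\times2^{b\setminus X}$ is disjoint from $G$. Put $(b\cap X,N)$ into $c'_\alpha$, where $\alpha$ is least such that $c_\alpha$ has a member of size $\theta$.

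We have $|c'_\alpha|\le|c_\alpha|$ for all $\alpha$, so $c'$ is a $\delta$-system above $\gamma$. By 2.2.1, each $y\in U(c')$ extends to a member of $U(c)$. ∎

**Corollary 2.3.2.** *In this situation, preimages under $\pi$ of dense open sets of $\mathcal T_\delta(X)$ are dense open in $\mathcal T_\delta(Y)$. Consequently:*

(a) *if $|a|=\delta$, every $\mathcal T_\delta$-meager subset of $2^a$ is negligible;*

(b) *$\mathbb P_\delta(X)$ is a complete subforcing of $\mathbb P_\delta(Y)$.*

*Proof.* The map $\pi$ is continuous. Let $p=(s,c,\gamma)\in\mathbb P_\delta(Y)$. By (∗), $U(c)$ is closed under changes on $\operatorname{dom}(s)$. So the image of $[p]$ contains the nonempty open set $[s{\restriction}X]\cap U(c')$. This proves the first statement and (a). For (b), use 2.2.5: a set $\mathcal A$ of conditions is predense exactly when $\bigcup_{p\in\mathcal A}[p]$ is dense. ∎

## 3 The Ideal $\mathcal N_\kappa$

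In this section $|X|\ge\kappa$.

### 3.1 Small Sets and Null Sets

**Definition 3.1.1.** A set $A\subseteq2^X$ is *$\gamma$-small* if $A\cap U(c)=\emptyset$ for some system $c$ above $\gamma$. It is *null* if it is $\gamma$-small for all $\gamma<\kappa$. We write $\mathcal N(X)$ for the family of null sets, and put $\mathcal N_\kappa=\mathcal N(\kappa)$. For a system $c$, let
$$L(c)=2^X\setminus\bigcup_{\gamma<\kappa}U(c_{\ge\gamma}).$$

Being $\gamma$-small plays the role of having outer measure less than $2^{-n}$. The next lemma gives subadditivity, the size of a box, and the Borel–Cantelli description of null sets.

**Lemma 3.1.2.**

(a) *Suppose each $A_i$ is $\gamma_i$-small, and $|\{i:\gamma_i\le\alpha\}|\le h(\alpha)$ for all $\alpha$. Then $\bigcup_iA_i$ is $(\min_i\gamma_i)$-small.*

(b) *$[s]$ is $\gamma$-small if and only if $|s|>h(\gamma)$.*

(c) *$A$ is null if and only if $A\subseteq L(c)$ for some system $c$.*

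*Proof.* (a) The union of the witnessing systems is a system.

(b) If $|s|>h(\gamma)$, one constraint of kind (I) suffices. The converse is 2.2.4(a).

(c) Clearly $L(c)$ is null. If $c^\gamma$ witnesses that $A$ is $\gamma$-small, then $c=\bigcup_\gamma c^\gamma$ is a system and $A\subseteq L(c)$. ∎

**Theorem 3.1.3.**

(a) *$\mathcal N(X)$ is a $\kappa^+$-complete ideal with a Borel base. It contains all singletons and no nonempty open set of $\mathcal T_\kappa(X)$.*

(b) *$\mathcal N(X)$ is invariant under translations and permutations of $X$.*

(c) *If $X\subseteq Y$, then $A\in\mathcal N(X)$ if and only if $A\times2^{Y\setminus X}\in\mathcal N(Y)$.*

(d) *Some member of $\mathcal N_\kappa$ is comeager in the box topology.*

*Proof.* (a) If $A_i$ is null for $i<\kappa$, apply 3.1.2(a) with $\gamma_i=\gamma+i$ to see that the union is $\gamma$-small. The sets $L(c)$ are Borel, and singletons are null by 3.1.2(b). Finally, $[p]$ is not $\gamma^p$-small, by 2.2.4(a).

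Part (b) is clear, and (c) follows from 2.3.1.

(d) Take pairwise disjoint $I_\alpha\subseteq\kappa$ of size $h(\alpha)^+$. The set of $x$ that vanish on $I_\alpha$ for unboundedly many $\alpha$ is null and comeager. ∎

### 3.2 Reflection

Classically, finitely many members of a maximal antichain cover all but a set of small measure. The next lemma is the higher version. Its proof is the only place in the construction where weak compactness is used.

**Lemma 3.2.1.** *Let $\kappa$ be weakly compact, let $\mathcal A\subseteq\mathbb P_\kappa(X)$ be predense, and let $\gamma<\kappa$. There are $\mathcal A'\subseteq\mathcal A$ of size less than $\kappa$, an ordinal $\delta<\kappa$, and a system $c$ above $\gamma$ such that:*

1. *$U(c)\subseteq\bigcup_{p\in\mathcal A'}[p]$;*
2. *$c_\alpha\supseteq c^p_\alpha$ whenever $p\in\mathcal A'$ and $\alpha\ge\delta$.*

*Proof.* By the chain condition we may assume $\mathcal A=\{p_i:i<\kappa\}$. These conditions mention at most $\kappa$ coordinates, so by 2.2.5 we may also assume $X=\kappa$.

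Expand $(V_\kappa,\in)$ by predicates for $h$, for the relation "$e$ is a constraint on $\kappa$ of grade $\alpha$", and for the function
$$(i,\alpha)\mapsto(s^{p_i},c^{p_i}_\alpha,\gamma^{p_i}).$$
A condition is coded by a subset of $V_\kappa$. Being a condition and the criterion 2.2.5(3) are first-order properties of such codes. Hence the following statement is $\Pi^1_1$: both functions are total, and every condition is compatible with some $p_i$.

Weakly compact cardinals are $\Pi^1_1$-indescribable [Ka], so this statement reflects to an inaccessible $\delta$ with $\gamma<\delta<\kappa$. Then $\delta\in W$. The constraints in $V_\delta$ are exactly the constraints on $\delta$ of size less than $\delta$. Therefore the triples
$$\bar p_i=(s^{p_i},\langle c^{p_i}_\alpha:\alpha<\delta\rangle,\gamma^{p_i})\qquad(i<\delta)$$
belong to $\mathbb P_\delta(\delta)$, and by 2.2.5 they are predense there.

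So $2^\delta\setminus\bigcup_{i<\delta}[\bar p_i]$ is nowhere dense in $\mathcal T_\delta(\delta)$. Its closure $N$ under $=^*$ is a union of $\delta$ translates of it, and hence is meager. By 2.3.2(a), $(\delta,N)$ is a constraint of grade $\gamma$. Put
$$c_\gamma=\{(\delta,N)\},\qquad c_\alpha=\bigcup_{i<\delta}c^{p_i}_\alpha\quad\text{for }\alpha\ge\delta,$$
and leave the other entries empty. This is a system, because $h(\alpha)\ge\delta$ for $\alpha\ge\delta$. Let $\mathcal A'=\{p_i:i<\delta\}$.

If $x\in U(c)$, then $x{\restriction}\delta\in[\bar p_i]$ for some $i<\delta$. Thus $x$ extends the stem of $p_i$ and avoids its constraints of grade below $\delta$. The other constraints of $p_i$ belong to $c$. So $x\in[p_i]$. ∎

### 3.3 Regularity and Bounding

**Theorem 3.3.1.** *Let $\kappa$ be weakly compact.*

(a) *A set is null if and only if it is nowhere dense in $\mathcal T_\kappa(X)$, if and only if it is $\mathcal T_\kappa$-meager.*

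(b) *Every Borel set differs from its $\mathcal T_\kappa$-interior by a null set. The map $p\mapsto[p]$ is a dense embedding of $\mathbb P_\kappa(X)$ into $\mathrm{Borel}/\mathcal N(X)$.*

(c) *$\mathbb P_\kappa(X)$ is $\kappa^\kappa$-bounding.*

*Proof.* (a) If $A$ is nowhere dense, apply 3.2.1 to $\{p:[p]\cap A=\emptyset\}$. This shows that $A$ is $\gamma$-small for every $\gamma$. Meager sets are then null by $\kappa^+$-completeness. Conversely, the complement of $L(c)$ is open, and it meets every $[p]$ by 2.2.4(a).

(b) The sets that differ from a $\mathcal T_\kappa$-open set by a $\mathcal T_\kappa$-meager set include the boxes. They are closed under complements and unions of $\kappa$ sets. So a Borel set $B$ differs from an open set by a meager set, whose closure is null by (a). This gives the first assertion.

In particular, every non-null Borel set contains some $[p]$. By 2.2.5 and 3.1.3(a), $p$ and $q$ are compatible exactly when $[p]\cap[q]$ is not null. So the map is a dense embedding.

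(c) Let $\dot f$ name an element of $\kappa^\kappa$, and let $p$ be a condition. For $i<\kappa$, apply 3.2.1 to the conditions deciding $\dot f(i)$, with $\gamma^p+i$ in place of $\gamma$. This gives $\mathcal A'_i$ and $c^i$. Then
$$q=\Big(s^p,\ c^p\cup\bigcup_{i<\kappa}c^i,\ \gamma^p\Big)$$
is a condition, and $[q]\subseteq[p]\cap\bigcup_{r\in\mathcal A'_i}[r]$ for every $i$.

By 2.2.5, $q$ is compatible with $p$, and each $\mathcal A_i'$ is predense below $q$. Since $|\mathcal A'_i|<\kappa$, the condition $q$ forces $\dot f$ to be bounded by a ground model function. ∎

Together with 2.2.3(c), 2.2.5 and 3.1.3, this proves parts (1) and (2) of the Main Theorem.

**Theorem 3.3.2.** *Let $\kappa$ be weakly compact and let $B\subseteq2^\kappa$ be Borel.*

(a) (Regularity.) *For every $\gamma$ there are a set $C$ depending on fewer than $\kappa$ coordinates and a box-closed set $F\subseteq B$ such that $B\triangle C$ and $B\setminus F$ are $\gamma$-small.*

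(b) (Density.) *For all $x\in B$ outside a null set, there are club many $\xi<\kappa$ such that $[x{\restriction}\xi]\setminus B$ is $\xi$-small. The box $[x{\restriction}\xi]$ itself is never $\xi$-small.*

(c) (Zero–one law.) *If $B$ is a tail set, then $B$ or its complement is null.*

*Proof.* (a) The conditions $p$ with $[p]\subseteq B$ or $[p]\cap B=\emptyset$ are dense. Apply 3.2.1 to get $\mathcal A'$, $\delta$ and $c$. Let $x\in C$ if, for some $p\in\mathcal A'$ with $[p]\subseteq B$, $x$ extends $s^p$ and avoids all members of $\bigcup_{\alpha<\delta}c^p_\alpha$. Then $B\cap U(c)=C\cap U(c)$. Let $F$ be this set.

(b) By 3.3.1(b), almost every $x\in B$ lies in some $[p]\subseteq B$. For club many $\xi$, the domain of $s^p$ and the supports of all members of $\bigcup_{\alpha<\xi}c^p_\alpha$ are contained in $\xi$. For such $\xi$ we have $[x{\restriction}\xi]\cap U(c^p_{\ge\xi})\subseteq B$. The last sentence is 3.1.2(b).

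(c) If $B$ is not null, take $[p]\subseteq B$. For arbitrarily large $\gamma$, 2.2.3(a) gives $t$ with $|t|\le h(\gamma)$ and $[t]\cap U(c^p_{\ge\gamma})\subseteq B$. By (∗), $U(c^p_{\ge\gamma})\subseteq B$. So the complement of $B$ lies in $L(c^p)$. ∎

## 4 ZFC-Results

### 4.1 Bartoszyński's Characterization

**Theorem 4.1.1.** *There are maps as follows, where $A,B\in\mathcal N_\kappa$, $f\in\kappa^\kappa$, and $\varphi$ is an $h$-slalom.*

(a) *Maps $A\mapsto f_A$ and $\varphi\mapsto B_\varphi$ such that $f_A\in^*\varphi$ implies $A\subseteq B_\varphi$.*

(b) *Maps $f\mapsto A_f$ and $B\mapsto\varphi_B$ such that $A_f\subseteq B$ implies $f\in^*\varphi_B$.*

*Hence $\operatorname{add}(\mathcal N_\kappa)=\operatorname{add}(h\text{-slalom})$ and $\operatorname{cof}(\mathcal N_\kappa)=\operatorname{cof}(h\text{-slalom})$.*

*Proof.* (a) Choose $c$ with $A\subseteq L(c)$, and let $f_A(\alpha)=c_\alpha\in V_\kappa$. Given $\varphi$, let $c^\varphi_\alpha$ be the union of those members of $\varphi(\alpha)$ that are sets of at most $h(\alpha)$ constraints of grade $\alpha$. Then $c^\varphi$ is a system, and $B_\varphi=L(c^\varphi)$ is as required.

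(b) For $\alpha,\beta<\kappa$, fix pairwise disjoint sets $I_{\alpha,\beta}\subseteq\kappa$ of size $h(\alpha)^+$. Let $Z_{\alpha,\beta}$ be the box of all $x$ that vanish on $I_{\alpha,\beta}$. The set
$$A_f=\{x:x\in Z_{\alpha,f(\alpha)}\text{ for unboundedly many }\alpha\}$$
is null, as witnessed by one constraint of kind (I) in each grade.

Given a null set $B$, choose a system $c$ such that $K=U(c)$ is disjoint from $B$. Let $\Sigma$ be the set of $s$ with $|s|<\kappa$ and $[s]\cap K\ne\emptyset$. For $s\in\Sigma$, put
$$\varphi_s(\alpha)=\{\beta:[s]\cap K\cap Z_{\alpha,\beta}=\emptyset\}.$$

*Claim 1. If $|s|\le h(\alpha)$, then $|\varphi_s(\alpha)|\le h(\alpha)$.*

Let $\theta=h(\alpha)$ and fix $x\in[s]\cap K$. Obtain $x^\beta$ from $x$ by writing zeros on $I_{\alpha,\beta}$. It suffices to show that $x^\beta\in[s]\cap K$ for all but at most $\theta$ values of $\beta$.

- At most $\theta$ of the sets $I_{\alpha,\beta}$ meet $\operatorname{dom}(s)\cup a_\theta(c)$. For every other $\beta$, $x^\beta$ extends $s$ and avoids all constraints of size at most $\theta$.
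- The constraints of size $\theta^+$ lie in $c_\alpha$, since $h$ is injective. So there are at most $\theta$ of them. Consider one, given by $u\in2^a$. The set $D=\{i\in a:x(i)\ne u(i)\}$ has size $\theta^+$. If $x^\beta$ fails to avoid this constraint, then $|D\setminus I_{\alpha,\beta}|\le\theta$. By disjointness, this happens for at most one $\beta$.
- Constraints of size greater than $\theta^+$ are avoided by every $x^\beta$, by (∗).

This proves Claim 1.

*Claim 2. If $A_f\subseteq B$, there is $s\in\Sigma$ with $f(\alpha)\in\varphi_s(\alpha)$ for all large $\alpha$.*

Suppose not. We build a strictly decreasing sequence of conditions $p_i=(s_i,c_{\ge\gamma_i},\gamma_i)$ for $i<\kappa$, starting with $(\emptyset,c,0)$. At limits we use the lower bound from the proof of 2.2.3(c), which has this form.

Given $p_i$, we have $[s_i]\cap K=[p_i]\ne\emptyset$, so $s_i\in\Sigma$. Choose $\alpha\ge\gamma_i$ such that $[s_i]\cap K\cap Z_{\alpha,f(\alpha)}\ne\emptyset$. By 2.2.3(a) there is $p_{i+1}<p_i$ of the required form whose stem vanishes on all of $I_{\alpha,f(\alpha)}$.

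A point of $\bigcap_i[p_i]$ lies in $K\cap A_f$. This contradicts $A_f\subseteq B$ and proves Claim 2.

Enumerate $\Sigma$ as $\{t_i:i<\kappa\}$, and let
$$\varphi_B(\alpha)=\bigcup\{\varphi_{t_i}(\alpha):i<\alpha,\ |t_i|\le h(\alpha)\}.$$
This is an $h$-slalom by Claim 1. By Claim 2 it captures every $f$ with $A_f\subseteq B$. ∎

### 4.2 Cichoń's Diagram

**Theorem 4.2.1.** *The following diagram holds, where an arrow means $\le$.*

$$
\begin{array}{ccccccccccc}
&&\operatorname{cov}(\mathcal N_\kappa)&\to&\operatorname{non}(\mathcal M_\kappa)&\to&\operatorname{cof}(\mathcal M_\kappa)&\to&\operatorname{cof}(\mathcal N_\kappa)&\to&2^\kappa\\
&&&&\uparrow&&\uparrow&&&&\\
&&\Big\uparrow&&\mathfrak b_\kappa&\to&\mathfrak d_\kappa&&\Big\uparrow&&\\
&&&&\uparrow&&\uparrow&&&&\\
\kappa^+&\to&\operatorname{add}(\mathcal N_\kappa)&\to&\operatorname{add}(\mathcal M_\kappa)&\to&\operatorname{cov}(\mathcal M_\kappa)&\to&\operatorname{non}(\mathcal N_\kappa)&&
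\end{array}
$$

*Proof.* The inequalities $\operatorname{add}(\mathcal N_\kappa)\le\operatorname{add}(\mathcal M_\kappa)$ and $\operatorname{cof}(\mathcal M_\kappa)\le\operatorname{cof}(\mathcal N_\kappa)$ follow from 4.1.1 and 1.2.1(a).

We next use Rothberger's argument. Let $R$ be null and comeager. A nonmeager set $Z$ meets every translate of $R$, so the null sets $z+R$ for $z\in Z$ cover $2^\kappa$. Thus $\operatorname{cov}(\mathcal N_\kappa)\le\operatorname{non}(\mathcal M_\kappa)$. The complement of $R$ gives $\operatorname{cov}(\mathcal M_\kappa)\le\operatorname{non}(\mathcal N_\kappa)$ in the same way.

The other arrows follow from 1.2.1(b), 3.1.3(a) and the definitions. ∎

The two classical identities for $\operatorname{add}(\mathcal M_\kappa)$ and $\operatorname{cof}(\mathcal M_\kappa)$ are in 1.2.1(b). This completes the proof of the Main Theorem.

### 4.3 Asymmetry

The higher diagram also satisfies inequalities that can fail classically. The reason, found for $\mathbb Q_\kappa$ in [Sh] and [BGS, Section 4], is that a higher random real can guess bounded pieces of information.

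**Lemma 4.3.1.** *Let $\theta<\kappa$ be an infinite cardinal and let $|J|=\theta^+$. There is $\psi:2^J\to2^\theta$ with the following property. Suppose $J\subseteq X$, $p\in\mathbb P_\kappa(X)$, $|s^p|\le\theta$, $x\in[p]$ and $w\in2^\theta$. Then some $x'\in[p]$ agrees with $x$ outside $J$ and satisfies $\psi(x'{\restriction}J)=w$.*

*Proof.* Identify $J$ with $\theta\times\theta^+$. Choose an $\mathbb F_2$-linear map $\ell:2^{\theta^+}\to2$ that sends every unit vector to $1$. Put $\psi(z)(\xi)=\ell(z(\xi,\cdot))$.

The set $\operatorname{dom}(s^p)\cup a_\theta(c^p)$ has size at most $\theta$. We obtain the value $w$ by changing at most one coordinate in each row, outside this set. By (∗) the result stays in $[p]$. ∎

**Definition 4.3.2.** Call $g\in\kappa^\kappa$ *large* if each $g(\alpha)$ is a cardinal greater than $h(\alpha)$. For large $g$, fix disjoint sets $J_\alpha\subseteq\kappa$ of size $g(\alpha)^+$, and maps $\psi_\alpha:2^{J_\alpha}\to2^{g(\alpha)}$ from 4.3.1.

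A *$g$-target* is a function $v$ with unbounded domain in $\kappa$ and $v(\alpha)\in2^{g(\alpha)}$. We say that $x\in2^\kappa$ *hits* $v$ if $\psi_\alpha(x{\restriction}J_\alpha)=v(\alpha)$ for unboundedly many $\alpha\in\operatorname{dom}(v)$.

We use two families of targets.

(A) Let $g(\alpha)=h(\alpha)^+$. Fix disjoint $I_\alpha\subseteq\kappa$, each identified with $g(\alpha)$. For $y\in2^\kappa$, put $v_y(\alpha)=y{\restriction}I_\alpha$. For every $x$, the set $F_x=\{y:x\text{ hits }v_y\}$ is null, as witnessed by one constraint of kind (I) in each grade.

(B) Suppose $f(\alpha)<g(\alpha)$ for unboundedly many $\alpha$. For these $\alpha$, let $v_{f,g}(\alpha)$ be the characteristic function of $\{f(\alpha)\}$. Let $x^g(\alpha)$ be the first place where $\psi_\alpha(x{\restriction}J_\alpha)$ equals $1$, or $0$ if there is none. If $x$ hits $v_{f,g}$, then $x^g$ matches $f$.

**Theorem 4.3.3.** *If $\kappa$ is weakly compact, then:*

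(a) *$\operatorname{cov}(\mathcal N_\kappa)\le\operatorname{non}(\mathcal N_\kappa)$;*

(b) *$\operatorname{non}(\mathcal M_\kappa)\le\max\{\mathfrak b_\kappa,\operatorname{non}(\mathcal N_\kappa)\}$;*

(c) *$\min\{\mathfrak d_\kappa,\operatorname{cov}(\mathcal N_\kappa)\}\le\operatorname{cov}(\mathcal M_\kappa)$.*

*Proof.* By 4.3.1, the reals hitting a given target form an intersection of $\kappa$ dense open sets of $\mathcal T_\kappa(\kappa)$. By 3.3.1(a), the reals that miss it form a null set.

Let $Z$ be non-null, so that every target is hit by a member of $Z$. The sets $F_x$ for $x\in Z$ cover $2^\kappa$, which gives (a). If $E$ is an unbounded family of large functions, every $f$ matches some $x^g$ with $x\in Z$ and $g\in E$. So (b) follows from 1.2.1(c).

For (c), let $F\subseteq\kappa^\kappa$ have size less than the minimum. Since $F$ is not dominating, some large $g$ exceeds each $f\in F$ unboundedly often. Some $x$ hits all the targets $v_{f,g}$ for $f\in F$. Then $x^g$ matches all members of $F$, and 1.2.1(c) applies. ∎

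In particular, Fubini's theorem fails. The Borel set $\{(x,y):y\in F_x\}$ has null vertical sections and conull horizontal sections.

## 5 Models

### 5.1 The Measure Algebra Model

**Theorem 5.1.1.** *Let $\kappa$ be weakly compact and let $\lambda=\lambda^\kappa$ be infinite. Then $\mathbb P=\mathbb P_\kappa(\lambda\times\kappa)$ preserves cofinalities and the values of $\mathfrak b_\kappa$ and $\mathfrak d_\kappa$. It forces*
$$\operatorname{cov}(\mathcal N_\kappa)=\kappa^+,\qquad\operatorname{non}(\mathcal M_\kappa)=\mathfrak b_\kappa,\qquad\operatorname{cov}(\mathcal M_\kappa)=\mathfrak d_\kappa,\qquad\operatorname{non}(\mathcal N_\kappa)=2^\kappa=\lambda.$$

*Proof.* The forcing is ${<}\kappa$-closed and $\kappa^+$-cc, and has size $\lambda$. So it preserves cofinalities and $V_\kappa$, and forces $2^\kappa\le\lambda$. By 3.3.1(c) and the chain condition, every new family of $\mu\ge\kappa$ functions is dominated by a ground model family of size $\mu$. Hence $\mathfrak b_\kappa$ and $\mathfrak d_\kappa$ are preserved, and unbounded families remain unbounded.

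Let $G$ be generic, and let $\langle x_\xi:\xi<\lambda\rangle$ be the rows of the union of its stems. For nonempty $Z\subseteq\lambda$ in $V$, let $G_Z=G\cap\mathbb P_\kappa(Z\times\kappa)$. This is generic by 2.3.2(b). By the chain condition, any $\mu\ge\kappa$ elements of $\kappa^\kappa$ lie in some $V[G_Z]$ with $|Z|\le\mu$.

*Claim. If $\xi\notin Z$ and $g\in V$ is large, then $x_\xi$ hits every $g$-target in $V[G_Z]$.*

Here the sets $J_\alpha$ and maps $\psi_\alpha$ are chosen in $V$. Let $\dot v$ be a $\mathbb P_\kappa(Z\times\kappa)$-name for a target, let $p\in\mathbb P$, and let $\beta\ge\gamma^p$. By 2.3.2(b), some $r\in\mathbb P_\kappa(Z\times\kappa)$ compatible with $p$ forces $\dot v(\alpha)=w$ for some $\alpha\ge\beta$ and $w\in V$.

Take $x\in[p]\cap[r]$. By 4.3.1, change $x$ on $\{\xi\}\times J_\alpha$ to get $x'\in[p]$ whose $\xi$-th row has $\psi_\alpha$-value $w$. Since $\xi\notin Z$, we still have $x'\in[r]$. By 2.2.3(b), some $q<p,r$ has a stem including $x'{\restriction}(\{\xi\}\times J_\alpha)$. This $q$ forces a correct guess at $\alpha$, and the claim follows.

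Now work in $V[G]$ and use the targets from 4.3.2.

Every $y\in2^\kappa$ lies in $F_{x_\xi}$ for some $\xi<\kappa^+$, so $\operatorname{cov}(\mathcal N_\kappa)=\kappa^+$. Every set of fewer than $\lambda$ reals is contained in a single $F_{x_\xi}$, so $\operatorname{non}(\mathcal N_\kappa)=2^\kappa=\lambda$.

Let $E\in V$ be an unbounded family of large functions of size $\mathfrak b_\kappa$. Every function matches some $x_\xi^g$ with $g\in E$ and $\xi<\kappa^+$. Hence $\operatorname{non}(\mathcal M_\kappa)=\mathfrak b_\kappa$.

Finally, let $F\subseteq\kappa^\kappa$ have size less than $\mathfrak d_\kappa$. By bounding, some large $g\in V$ exceeds each member of $F$ unboundedly often. Choose $Z$ with $F\subseteq V[G_Z]$ and $|Z|<\lambda$. For $\xi\notin Z$, the function $x^g_\xi$ matches all members of $F$. Hence $\operatorname{cov}(\mathcal M_\kappa)=\mathfrak d_\kappa$. ∎

**Corollary 5.1.2.** *Relative to a strongly unfoldable cardinal, it is consistent that $\kappa$ is weakly compact and*
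$$\operatorname{add}(\mathcal N_\kappa)=\operatorname{cov}(\mathcal N_\kappa)<\operatorname{add}(\mathcal M_\kappa)=\operatorname{non}(\mathcal M_\kappa)<\operatorname{cov}(\mathcal M_\kappa)=\operatorname{cof}(\mathcal M_\kappa)<\operatorname{non}(\mathcal N_\kappa)=\operatorname{cof}(\mathcal N_\kappa).$$

*Proof.* By [Jo], a strongly unfoldable $\kappa$ can be made indestructible by all ${<}\kappa$-closed $\kappa^+$-cc forcing. By [CuS], there is such a forcing giving $\mathfrak b_\kappa=\kappa^{++}$ and $\mathfrak d_\kappa=\kappa^{+++}$. Follow it by the forcing of 5.1.1 with $\lambda=(2^\kappa)^+$. The two-step iteration is again ${<}\kappa$-closed and $\kappa^+$-cc, so $\kappa$ remains weakly compact. ∎

Unlike the classical measure algebra, this forcing makes $\operatorname{cov}(\mathcal N_\kappa)$ small. It therefore leaves the following open.

**Question 5.1.3.** For weakly compact $\kappa$, is $\mathfrak d_\kappa<\operatorname{cov}(\mathcal N_\kappa)$ consistent? Is $\operatorname{non}(\mathcal N_\kappa)<\mathfrak b_\kappa$ consistent?

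## 6 Slaloms and $\operatorname{id}(\mathbb Q_\kappa)$

In this section $\kappa$ is weakly compact. We write $\operatorname{add}(\mathbb Q_\kappa)$ for $\operatorname{add}(\operatorname{id}(\mathbb Q_\kappa))$, and similarly for the other characteristics.

### 6.1 Facts about Shelah's Ideal

A set of inaccessibles below $\kappa$ is *nowhere stationary* if it is nonstationary in every inaccessible $\sigma\le\kappa$. It is then nonstationary in every ordinal of uncountable cofinality.

**Fact 6.1.1** ([Sh]; [BGS, Sections 1.1, 3.2 and 5.2]).

(a) For inaccessible $\delta$, the ideal $\operatorname{id}(\mathbb Q_\delta)$ on $2^\delta$ is closed under unions of $\delta$ sets.

(b) $\operatorname{id}(\mathbb Q_\kappa)$ has a base consisting of the sets
$$\{x:x{\restriction}\delta\in N_\delta\text{ for unboundedly many }\delta\in S\},$$
where $S$ is nowhere stationary and $N_\delta\in\operatorname{id}(\mathbb Q_\delta)$.

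(c) Conditions of $\mathbb Q_\kappa$ are subtrees of $2^{<\kappa}$ in which every node lies on a cofinal branch. Above the trunk they branch fully and are closed at all limit levels that are not inaccessible. The restriction of a condition to a node is a condition. For dense $D\subseteq\mathbb Q_\kappa$, the reals that are branches of no member of $D$ form a set in $\operatorname{id}(\mathbb Q_\kappa)$.

(d) $\operatorname{add}(\mathbb Q_\kappa)\le\mathfrak d_\kappa$ and $\mathfrak b_\kappa\le\operatorname{cof}(\mathbb Q_\kappa)$.

### 6.2 Comparing the Two Ideals

It is asked in [BGS, Section 7.3] whether $\operatorname{add}(\mathbb Q_\kappa)$ can be smaller than the additivity for total slaloms. For widths that stay below the next inaccessible, it cannot.

**Theorem 6.2.1.** *Suppose each $g(\alpha)$ is nonzero and less than the least inaccessible above $\alpha$. Then*
$$\operatorname{add}(g\text{-slalom})\le\operatorname{add}(\mathbb Q_\kappa)\le\operatorname{cov}(\mathcal M_\kappa),\qquad\operatorname{non}(\mathcal M_\kappa)\le\operatorname{cof}(\mathbb Q_\kappa)\le\operatorname{cof}(g\text{-slalom}).$$
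*In particular, if $h$ is such a function, then $\operatorname{add}(\mathcal N_\kappa)\le\operatorname{add}(\mathbb Q_\kappa)$ and $\operatorname{cof}(\mathbb Q_\kappa)\le\operatorname{cof}(\mathcal N_\kappa)$.*

*Proof.* Every nowhere stationary set $S$ of inaccessibles carries an injective regressive function $r$; compare [BGS, Section 3.2]. This is proved by induction on initial segments of $S$. If $S$ has a maximum, send it to $0$ and replace the other values $\xi$ by $1+\xi$. Otherwise take a closed unbounded subset of $\sup S$ that contains $0$ and misses $S$. Between consecutive points $\beta<\beta'$ of it, use $\delta\mapsto\beta+r'(\delta)$, where $r'$ works for $S\cap\beta'$.

Given a set as in 6.1.1(b), choose $f:\kappa\to V_\kappa$ with $f(r(\delta))=(\delta,N_\delta)$ for $\delta\in S$. Given a $g$-slalom $\varphi$, let $T$ be the set of pairs $(\delta,N)$ such that $\delta<\kappa$ is inaccessible, $N\in\operatorname{id}(\mathbb Q_\delta)$, and $(\delta,N)\in\varphi(\alpha)$ for some $\alpha<\delta$. Let $S^*$ be the set of their first coordinates.

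For inaccessible $\sigma\le\kappa$ and $\alpha<\sigma$, we have $|\varphi(\alpha)|<\sigma$. So the first coordinates below $\sigma$ that appear in $\varphi(\alpha)$ have a bound below $\sigma$. No closure point of these bounds lies in $S^*$. Hence $S^*$ is nowhere stationary.

Also, $N^*_\delta=\bigcup\{N:(\delta,N)\in T\}$ is a union of at most $\delta$ sets, so it lies in $\operatorname{id}(\mathbb Q_\delta)$. If $f\in^*\varphi$, the member of $\operatorname{id}(\mathbb Q_\kappa)$ determined by $S^*$ and the sets $N^*_\delta$ covers the given set. This proves the two slalom inequalities.

For the other two, let $k$ be a large function. Choose disjoint intervals $J_\alpha=[\sigma_\alpha,\sigma_\alpha+k(\alpha))$ with $\sigma_\alpha>k(\alpha)$. Define hitting as in 4.3.2, but with $\psi_\alpha$ the natural identification of $2^{J_\alpha}$ with $2^{k(\alpha)}$.

No inaccessible lies in $(\sigma_\alpha,\sigma_\alpha+k(\alpha)]$. So a condition of $\mathbb Q_\kappa$ whose trunk is shorter than $\sigma_\alpha$ allows every pattern on $J_\alpha$. By 6.1.1(c), the reals that miss a given $k$-target form a set in $\operatorname{id}(\mathbb Q_\kappa)$. The proof of 4.3.3(b) and (c) now gives
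$$\min\{\mathfrak d_\kappa,\operatorname{cov}(\mathbb Q_\kappa)\}\le\operatorname{cov}(\mathcal M_\kappa),\qquad\operatorname{non}(\mathcal M_\kappa)\le\max\{\mathfrak b_\kappa,\operatorname{non}(\mathbb Q_\kappa)\}.$$
Combine these with 6.1.1(d). ∎
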